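\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cD}{\mathcal D}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Huygens' principle and diffraction in polyhedral cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the polyhedral cones, convex or not, in which the Dirichlet or Neumann wave equation satisfies Huygens' principle. They are the chambers of finite reflection groups in odd dimensions. The main step is a converse, in every dimension, to the computation of B\'erard and Besson: if all homogeneous harmonic functions on a polyhedral cone have integer degree, then the cone is such a chamber. In three dimensions we also show that the vertex of a polyhedral cone always diffracts, unless the cone is a chamber, a wedge, or a wedge cut by a plane perpendicular to its edge.
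\end{abstract}

\maketitle

\section{Introduction}

This paper asks which corners let a wave pass without leaving a trace. If a cone is a chamber of a finite reflection group, the wave equation in it is solved by the method of images. No wave is diffracted by the vertex, and in odd dimensions every signal has a sharp trailing edge. The converse problem is to find all cones with these properties. It is a form of Hadamard's problem on Huygens' principle in which the unknown is the boundary rather than the operator.

In the plane the answer can be read off Sommerfeld's solution \cite{Som}: a sector produces no diffracted wave exactly when its angle is $\pi/m$. In higher dimensions the wave leaving the vertex is given by a spectral sum over the cross section \cite{CT}, and the eigenvalues in this sum are not known explicitly even for a general spherical triangle. Galkowski and Wunsch \cite{GW} posed the problem of classifying non-diffractive cones and studied it for closed analytic cross sections. We treat polyhedral cones. Their edges diffract on their own, and the difficulty is that the waves produced by different edges can cancel.

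\subsection{Basic setup}
Let $d=n+1\ge 3$. A \emph{wall} is a closed convex polyhedral cone of dimension $d-1$ in $\R^d$, with apex at the origin. A \emph{polyhedral cone} $C$ is a connected component of the complement of finitely many walls, and $\Omega=C\cap \Sph^n$ is a \emph{spherical polyhedron}. No convexity is assumed and walls may be two-sided, so the exterior of a corner of a cube and the complement of a quarter plane are included. A \emph{Coxeter chamber} is a chamber of a finite group generated by orthogonal reflections of $\R^d$. The group need not be crystallographic, and it may fix a subspace or be trivial.

Throughout the paper we impose either the Dirichlet condition on the whole boundary or the Neumann condition on the whole boundary. Let $\Delta\ge0$ be the Laplacian on $\Omega$, with form domain $H^1_0(\Omega)$ or $H^1(\Omega)$. Write its eigenvalues, in increasing order and with multiplicity, as $a_j(a_j+n-1)$ with $a_j\ge0$. If $Y_j$ is a corresponding eigenfunction, then $r^{a_j}Y_j$ is harmonic in $C$. We call the $a_j$ the \emph{degrees} of $C$. The operator
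\[
\nu=\sqrt{\Delta+(n-1)^2/4}
\]
has eigenvalues $\nu_j=a_j+(n-1)/2$.

We say that $C$ satisfies \emph{Huygens' principle} if every finite energy solution of the wave equation in $C$ with Cauchy data supported in $\{|x|\le R\}$ vanishes for $|t|>R+|x|$.

Following \cite{CT,GW}, the \emph{diffraction coefficient} of the vertex is the Schwartz kernel of $e^{-i\pi\nu}$ on $\Omega\times\Omega$. For $d=3$ we call the vertex \emph{non-diffractive} if this kernel is supported in a proper real algebraic subset of $\Sph^2\times\Sph^2$. The pairs of points joined by a broken geodesic of length $\pi$, reflected at the sides of $\Omega$ and diffracted at its corners, lie in such a subset. The condition therefore holds whenever the coefficient vanishes away from these pairs, which is the analogue of the condition in \cite{GW}.

\subsection{Past results}
B\'erard and Besson \cite{BB} computed the spectra of spherical Coxeter chambers. Their degrees are integers. Cheeger and Taylor \cite{CT} observed that Huygens' principle on a cone corresponds to the condition $\nu_j\in\Z+\frac12$. Galkowski and Wunsch \cite{GW} proved that if the cone over a closed real analytic manifold is non-diffractive, then all geodesics of that manifold are $2\pi$-periodic. When the manifold is a surface, they proved that it is the round sphere or projective plane. For the link between Huygens' principle and reflection groups in the setting of singular potentials, where there are also non-Coxeter examples, see \cite{BV,CFV}.

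Chambers of reflection groups have been characterized by the validity of the method of images \cite{Kel}, by analytic continuation of eigenfunctions \cite{Row}, and by continuity of the billiard flow \cite{Lan}. Each of these hypotheses can be tested at a single edge, whereas ours concerns only eigenvalues. General diffraction theorems at corners are in \cite{MVW}, and multiple diffraction on flat cone surfaces is studied in \cite{Hil,FHH}. We know of no earlier converse to the theorem of B\'erard and Besson, even for spherical polygons.

\subsection{Statement of the results}

\begin{theorem}\label{thm:main}
For a polyhedral cone $C\subset\R^d$, $d\ge3$, with the Dirichlet or the Neumann condition, the following are equivalent.
\begin{enumerate}
\item[(i)] $C$ is a Coxeter chamber.
\item[(ii)] All degrees $a_j$ are integers.
\item[(iii)] For some $c\in\R$ one has $\dist(a_j,c+\Z)=O(j^{-N})$ for every $N$.
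\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:huygens}
A polyhedral cone in $\R^d$, $d\geq 3$, satisfies Huygens' principle if and only if $d$ is odd and the cone is a Coxeter chamber. In every other case there is a solution with compactly supported data whose value at some point is asymptotic to a nonzero multiple of a power of $t$.
\end{theorem}

Let $W_\alpha\subset\R^2$ denote a sector of angle $\alpha\in(0,2\pi]$.

\begin{theorem}\label{thm:vertex}
The vertex of a polyhedral cone in $\R^3$ is non-diffractive if and only if the cone is a Coxeter chamber or is congruent to $W_\alpha\times\R$ or $W_\alpha\times(0,\infty)$.
\end{theorem}

\begin{rem}\label{rem:mixed}
Theorems \ref{thm:main} and \ref{thm:huygens} fail for mixed boundary conditions. Give a half plane the Dirichlet condition on one boundary ray and the Neumann condition on the other. Its degrees are $m+\frac12$, $m\ge0$, and its corner diffracts. The product of two copies has the integer degrees $(m+\frac12)+(m'+\frac12)+2k$, and the product of this with a line satisfies Huygens' principle. So the presence of a diffracting edge does not by itself rule out integer degrees.
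\end{rem}

We do not treat curved walls, and we prove Theorem \ref{thm:vertex} only in dimension three.

\subsection{Plan for the proof}
Under (iii), the singularities of every wave on $\Omega$ are $2\pi$-periodic in time. The rays diffracted by an edge refocus after time $\pi$, where another edge may absorb them. This happens in Remark \ref{rem:mixed}. We show that two diffractions in quick succession cannot be undone in this way.

Suppose that a ray is diffracted at time $t_1$ and again at time $t_2\in(t_1,t_1+\pi)$. A generic incoming ray meets no edge during $(t_1-\pi,t_1)$. By periodicity it carries all the singularities during $(t_1+\pi,t_1+2\pi)$. A generic outgoing ray meets no edge during $(t_2,t_2+\pi)$, so it remains singular during that time. The last two intervals overlap, and this is a contradiction.

Sections \ref{sec:geom} and \ref{sec:domains} contain the geometric and analytic preliminaries. In Section \ref{sec:double} we prove that the doubly diffracted wave on a spherical polygon is really singular. Its leading amplitude can vanish, so we also use the next one. In Section \ref{sec:lift} an explicit formula transfers this wave to any face of codimension three. Section \ref{sec:proof} carries out the argument above. It forces a product structure along every diffracting edge, which is incompatible with periodicity. The applications are in Section \ref{sec:app}.

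\section{Polyhedra and billiards}\label{sec:geom}

\subsection{Faces and edges}
Fix a finite arrangement of hyperplanes through the origin, including the coordinate hyperplanes, such that every wall is a union of faces of the arrangement. Faces are relatively open, and we use the same word for their intersections with $\Sph^n$.

Let $p\in\overline\Omega$ lie in a face of codimension $k$. Choose orthogonal coordinates $(x',x'')\in\R^{d-k}\times\R^k$ in which the face lies in $\{x''=0\}$. If $B\subset\Sph^n$ is a small ball about $p$, each component of $\Omega\cap B$ has the form $(\R^{d-k}\times C')\cap B$, with $C'$ a polyhedral cone in $\R^k$. We call $\R^{d-k}\times C'$ a \emph{local model} at $p$. A point together with a local model is a point of the completion $\widehat\Omega$ of $\Omega$ in its path metric. This completion is compact.

An \emph{edge} is a face of codimension two together with a local model $\R^{d-2}\times W_\alpha$. It is \emph{bad} if $\pi/\alpha\notin\Z$. When $n=2$ we speak of polygons and their corners instead of polyhedra and their edges. When $k=3$ we call the polygon $\Sigma=C'\cap\Sph^2$ a \emph{link}.

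\begin{lemma}\label{lem:coxeter}
If $\Omega$ has no bad edge, then $C$ is a Coxeter chamber.
\end{lemma}

\begin{proof}
Let $x_0,\dots,x_m$ be the vertices of a polygonal path in $C$, in general position with respect to the arrangement. We show by induction that $[x_0,x_j]\subset C$. Assume this for $j$, and move $z$ from $x_j$ to $x_{j+1}$. Suppose that there is a first $z$ for which $[x_0,z]$ meets $\partial C$, at a point $q$. By general position, $q$ lies in a face of codimension at most two that is transversal to the plane $x_0x_jx_{j+1}$, and the segment lies in no hyperplane of the arrangement. A half disc of this plane centred at $q$ has already been swept out and so lies in $C$. Hence $q$ lies on an edge of angle greater than $\pi$, which is bad.

Thus a dense set of pairs in $C\times C$ are joined by segments in $C$. It follows that $\overline C$ is convex and that no wall meets its interior. So $C$ is a convex polyhedral cone whose dihedral angles have the form $\pi/m$. Coxeter's theorem states that such a cone is a chamber of the finite group generated by the reflections in its facets; see \cite{Cox} or \cite[Chapter 6]{Dav}.
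\end{proof}

\subsection{Regular trajectories}
Billiard trajectories in $\Omega$ have unit speed. A trajectory is \emph{regular} if it meets the boundary only transversally, at points where its local model is a half space, and only finitely often in bounded time. On a compact time interval this is an open condition on the initial data.

\begin{lemma}\label{lem:generic}
\begin{enumerate}
\item[(a)] In a spherical polyhedron of any dimension $n\ge1$, almost every trajectory avoids the faces of codimension at least two and is regular for all time.
\item[(b)] For almost every point of an edge and almost every unit vector there pointing into its local model, the trajectory with these initial data is regular for $0<t<\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For trajectories avoiding the faces of codimension at least two, the number of reflections is bounded in terms of the length (compare \cite{Sin}). This is clear for $n=1$. For $n>1$, take a small ball about $p\in\overline\Omega$. A piece of trajectory in the ball that passes through $p$ has at most one reflection. Any other piece projects radially from $p$ to a reparametrized trajectory of length less than $\pi$ in one of finitely many polyhedra of dimension $n-1$. The bound follows by induction and compactness.

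A trajectory can therefore be continued until it meets a face of codimension at least two. If it does, unfolding shows that its initial great circle meets one of a fixed countable family of great $(n-2)$-spheres. This proves (a). For (b), let $G$ be one of these spheres. If $G$ does not contain the edge, then almost every point of the edge lies outside $G$, and almost no great circle through such a point meets $G$. If $G$ contains the edge, then a great circle that leaves the edge and is not tangent to it meets $G$ only at times in $\pi\Z$.
\end{proof}

\subsection{Polygons and their doubles}\label{sec:polygons}
Let $\Sigma\subset\Sph^2$ be a polygon with a bad corner. The double $X$ of $\widehat\Sigma$ is a closed connected oriented surface of curvature one with cone points. It has an isometric involution $\sigma$ exchanging the two copies of $\Sigma$. A corner of angle $\alpha$ becomes a cone point of angle $2\alpha$. There we use positively oriented polar coordinates $(s,\theta)$, $\theta\in\R/2\alpha\Z$, in which $\Sigma$ is $\{0<\theta<\alpha\}$ and $\sigma$ is $\theta\mapsto-\theta$.

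Near a cone point that is not bad, $X$ is the quotient of a round disc by a finite rotation group. We continue geodesics through such points by lifting to the disc. A \emph{connection} is a geodesic of positive length from a bad point to a bad point, possibly the same one, with no bad point in between. Let $\ell=\ell(\Sigma)\in(0,\infty]$ be the infimum of the lengths of connections.

The \emph{spindle} $Z_\alpha$ is $[0,\pi]\times\R/2\alpha\Z$ with the metric $ds^2+\sin^2s\,d\theta^2$, each end being collapsed to a pole. The geodesics from a bad corner $v$ of angle $\alpha$ define a map
\[
\exp_v:\{0<s<\min(\ell,\pi)\}\subset Z_\alpha\longrightarrow X .
\]
It omits the bad points, and locally it lifts to an orientation preserving isometry into a round disc. If $\ell<\pi$, compactness of the circle of directions shows that the infimum is attained. Unfolding along a connection of length $\ell<\pi$ shows that the neighbouring geodesics miss its endpoint. So there are only finitely many connections of that length.

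\begin{lemma}\label{lem:lune}
Let $v$ be a bad corner of $\Sigma$, of angle $\alpha$. If $\ell(\Sigma)\ge\pi$, then the cone over $\Sigma$ is congruent to $W_\alpha\times\R$ or $W_\alpha\times(0,\infty)$, with $v$ on the last coordinate axis.
\end{lemma}

\begin{proof}
The map $\exp_v$ extends continuously to both poles. It is then a nonconstant holomorphic map $Z_\alpha\to X$ of compact Riemann surfaces. The preimage of $v$ consists of one pole or of both. Comparing cone angles shows that the local degree at each preimage is one. So the degree is one or two. Moreover $\sigma(\exp_v(s,\theta))=\exp_v(s,-\theta)$.

In degree one, $\widehat\Sigma$ is isometric to $\{0\le\theta\le\alpha\}$. In degree two, the deck involution is an orientation preserving isometry that exchanges the poles. It has the form $(s,\theta)\mapsto(\pi-s,2\theta_0-\theta)$. Its fixed point $(\pi/2,\theta_0)$ is the only preimage of a cone point of $X$, and $\sigma$ fixes every cone point. Hence $\theta_0\in\alpha\Z$, and $\widehat\Sigma$ is isometric to $\{s\le\pi/2,\ 0\le\theta\le\alpha\}$. Finally, an isometry between connected open subsets of $\Sph^2$ is the restriction of an orthogonal map.
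\end{proof}

\section{Domains and regular propagation}\label{sec:domains}

Put $\cD^k=\operatorname{Dom}(\nu^k)$, so that $\cD^1$ is the form domain and $\cD^{-1}$ is its dual. A \emph{wave} is a finite energy solution of $(\partial_t^2+\nu^2)u=0$. We use the same notation on $X$ and $Z_\alpha$, with the Friedrichs Laplacian. Dirichlet and Neumann waves on $\Sigma$ are the restrictions of odd and even waves on $X$, respectively.

\begin{definition}
A point of $\R\times\widehat\Omega$ lies outside $\sing u$ if it has a neighbourhood on which $\partial_t^ku\in H^1$ for all $k$. We call $u$ \emph{smooth} wherever this holds.
\end{definition}

In the interior, $\sing u$ is the usual singular support, by elliptic regularity. If $\sing u$ is empty over some time interval, then the Cauchy data of $u$ lie in every $\cD^k$.

We will often transplant solutions, as follows. Suppose that $w$ has finite energy on a time interval $J$ and that $F=(\partial_t^2+\nu^2)w\in C^\infty(J;\cD^{-1})$. Cut $F$ off in time and apply Duhamel's formula. The result lies in $C^\infty(\R;L^2)$, and hence in $C^\infty(\R;\cD^1)$ by the equation. So on any compact subinterval $w$ differs from a wave by a smooth function. This applies to $w=\chi w_0$, where $w_0$ is a solution in a local model and $\chi$ is a cutoff that is locally constant near $\sing w_0$. Combined with finite propagation speed, it also shows that singularities travel with speed at most one.

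\begin{lemma}\label{lem:periodic}
Under condition \textup{(iii)} of Theorem \ref{thm:main}, $\sing u$ is invariant under $t\mapsto t+2\pi$ for every wave $u$ on $\Omega$.
\end{lemma}

\begin{proof}
Write $u=u_++u_-$ with $u_\pm=e^{\mp it\nu}f_\pm$. Since $\nu\ge\frac12$, we have $u_\pm=m_\pm(D_t)u$ with $m_\pm$ smooth and constant near $\pm\infty$. The convolution kernel of $m_\pm(D_t)$ is a Schwartz function away from the origin. Hence $\sing u=\sing u_+\cup\sing u_-$. The $\nu_j$ grow at most polynomially in $j$, so (iii) says that $e^{-2\pi i\nu}$ is a unimodular constant plus an operator mapping $L^2$ into every $\cD^k$. Both sets $\sing u_\pm$ are therefore periodic.
\end{proof}

The \emph{covectors} of a trajectory $\gamma$ are the nonzero multiples of $-dt+\dot\gamma(t)^\flat$ at the interior points $(t,\gamma(t))$. We say that $u$ is \emph{singular along} $\gamma$ if $\WF(u)$ contains such a covector at each of these points. We say that $u$ is \emph{carried by} a compact family of trajectories on a time interval if two conditions hold over that interval: $\sing u$ lies in the union of their graphs, and the interior wavefront set consists of their covectors.

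\begin{lemma}\label{lem:regular}
Let $\gamma$ be regular on a compact interval $J$, and let $J_0\subset J$ be a nontrivial interval on which $\gamma$ lies in $\Omega$.
\begin{enumerate}
\item[(a)] A wave that is singular along $\gamma$ on $J_0$ is singular along $\gamma$ on $J$.
\item[(b)] Let $\Gamma$ be a compact family of trajectories sufficiently close to $\gamma$. A wave that is carried by $\Gamma$ on $J_0$ is carried by $\Gamma$ on $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide $J$ into short intervals, during each of which $\gamma$ stays well inside a ball where its local model is the whole space or a half space. In the second case the odd or even extension of the wave solves the wave equation in the full ball. By H\"ormander's theorem \cite[Theorem 26.1.1]{Hor}, the wavefront set of such a solution is a union of null bicharacteristics. This gives (a). It also gives (b), since singularities travel with speed at most one and so stay in the ball during the short interval.
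\end{proof}

\section{Double diffraction on a polygon}\label{sec:double}

In this section $\Sigma$ is a polygon with $\ell=\ell(\Sigma)<\pi$. Let $v,v'$ be bad corners, of angles $\alpha,\alpha'$, joined in $X$ by a connection of length $\ell$. Write $y(s,\theta)$ and $y'(s',\theta')$ for the points with given polar coordinates at $v$ and $v'$. Fix $\delta\in(0,\ell/2)$ so small that these coordinates are valid up to radius $2\delta$ and $\ell+2\delta<\pi$.

\begin{prop}\label{prop:double}
Let $I\subset(0,\alpha)$ and $I'\subset(0,\alpha')$ be nontrivial compact intervals. There is $f\in\cD^2$ on $\Sigma$ such that $\phi(t)=e^{-it\nu}f$ has the following properties.
\begin{enumerate}
\item[(a)] For $-\delta<t<0$ it is carried by the rays $y(-t,\theta)$, $\theta\in I$.
\item[(b)] For some $\theta'\in I'$ it is singular along the ray $y'(t-\ell,\theta')$, $\ell<t<\ell+\delta$.
\end{enumerate}
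\end{prop}

\subsection{Waves on the spindle}
Put $D=-i\partial_\theta$ on $\R/2\alpha\Z$, and $S=e^{-i\pi|D|}$. A complete system of eigenfunctions on $Z_\alpha$ is
\[
(\sin s)^{|\mu|}\,C_k^{(|\mu|+1/2)}(\cos s)\,e^{i\mu\theta},\qquad \mu\in\tfrac\pi\alpha\Z,\quad k\ge0,
\]
with $\nu=|\mu|+k+\frac12$. The Gegenbauer polynomial $C_k^{(\cdot)}$ has parity $(-1)^k$, so
\begin{equation}\label{eq:halfperiod}
(e^{-i\pi\nu}f)(s,\cdot)=-i\,Sf(\pi-s,\cdot).
\end{equation}
The operator $\cos\pi D$ is an average of two translations. Summing the Fourier series of $\sin\pi|D|$ shows that, away from $\theta=\pm\pi$, the convolution kernel of $S$ equals $-\frac{i}{4\alpha}k_\alpha$, where
\begin{equation}\label{eq:kernel}
k_\alpha(\theta)=\cot\frac{\pi(\theta+\pi)}{2\alpha}-\cot\frac{\pi(\theta-\pi)}{2\alpha}.
\end{equation}
This is Sommerfeld's diffraction coefficient. At a bad corner its two poles are distinct modulo $2\alpha$.

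For $g\in C^\infty(\R/2\alpha\Z)$ we use incoming and outgoing conormal waves
\begin{equation}\label{eq:wkb}
w_\mp[g]=\frac{\chi(s\pm t)}{\sqrt{\sin s}}\int_1^\infty e^{-i\lambda(t\pm s)}\,b_\mp(s,\theta,\lambda)\,\lambda^{-4}\,d\lambda,\qquad
b_\mp\sim\sum_{k\ge0}\lambda^{-k}p_k^\mp(s,D^2)g .
\end{equation}
Here $\mp t$ ranges over a compact subinterval of $(0,\pi)$, and $\chi$ is an even cutoff of small support, equal to one near zero. The function $p_k^\mp$ is a polynomial of degree at most $k$ in its second variable, and $p_0^\mp=1$. Conjugation by $\sqrt{\sin s}$ turns $\nu^2$ into $L=-\partial_s^2+(D^2-\frac14)/\sin^2s$. We define $p_k^-$ by the transport equations
\[
2i\,\partial_sp^-_{k+1}+Lp^-_k=0,\qquad p^-_{k+1}(\pi/2,\cdot)=0,
\]
and put $p_k^+(s,\cdot)=p_k^-(\pi-s,\cdot)$. The asymptotic sum is taken with cutoffs in $\lambda$ alone, so it preserves the support and the parity of $g$.

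Then $w_-[g]$ solves the wave equation up to a smooth error. It therefore agrees with a wave on $Z_\alpha$, modulo a smooth function. Only $\lambda>0$ occurs in \eqref{eq:wkb}, so this wave can be taken of the form $e^{-it\nu}f$, with $f\in\cD^2$. By \eqref{eq:halfperiod}, it agrees with $w_+[-iSg]$ for $0<t<\pi$, again modulo a smooth function.

For $|t|<\ell$ its singularities lie in $\{s\le|t|\}$. On a given compact subinterval of $(-\ell,\ell)$ we may thus cut it off inside $\{s<\ell\}$ and push it forward by $\exp_v$, summing over preimages. Pushing forward commutes with the Laplacian. We obtain a wave $\phi_{v,g}$ on $X$, of the form $e^{-it\nu}f$ with $f\in\cD^2$, such that on the given subinterval
\begin{equation}\label{eq:phi}
\phi_{v,g}\equiv(\exp_v)_*w_-[g]\quad(t<0),\qquad
\phi_{v,g}\equiv(\exp_v)_*w_+[-iSg]\quad(t>0)
\end{equation}
modulo smooth functions. If $g$ is even or odd, we may take $\phi_{v,g}$ to have the same parity under $\sigma$. The same construction applies at $v'$, with an operator $S'$ in place of $S$.

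\subsection{The pairing between two corners}
List the connections of length $\ell$ from $v$ to $v'$ in $X$. Let $\varphi_i\in\R/2\alpha\Z$ and $\varphi_i'\in\R/2\alpha'\Z$, $1\le i\le m$, be the polar angles of their two ends. A geodesic is determined by either end, so the $\varphi_i$ are distinct, and so are the $\varphi_i'$. Applying $\sigma$ shows that the set of pairs $(\varphi_i,\varphi_i')$ is invariant under a simultaneous change of sign. Put
\[
B(G,H)=\sum_{i=1}^mG(\varphi_i)H(\varphi_i').
\]

\begin{lemma}\label{lem:pairing}
Let $g$ and $h$ be real smooth functions on the circles of directions at $v$ and $v'$, and put $\psi(t)=\phi_{v',S'^{-1}h}(t-\ell)$. If the function
\[
c(t)=\langle\phi_{v,g}(\rho+t),\psi(\rho)\rangle_{L^2(X)},
\]
which does not depend on $\rho$, is smooth near $t=0$, then
\begin{equation}\label{eq:two}
B(Sg,S'h)=0,\qquad
B(S\partial g,S'\partial h)=\sum_{j+k\le1}c_{jk}\,B(SD^{2j}g,S'D^{2k}h).
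\end{equation}
Here $\partial$ is the angular derivative, and the constants $c_{jk}$ do not depend on $g$ or $h$.
\end{lemma}

\begin{proof}
Choose $\rho\in(0,\ell)$ so that none of the $m$ connections is at a cone point at time $\rho$. Insert \eqref{eq:phi}, using the outgoing form at $v$ and the incoming form at $v'$. Note that $\overline{S'^{-1}h}=S'h$. Modulo functions smooth near $t=0$, only common points of the two wavefront sets contribute. At these points $s=\rho$, $s'=\ell-\rho$ and $ds=-ds'$, so they correspond to the $m$ connections.

Near the $i$-th point, $(s,\theta-\varphi_i)$ and $(s',\theta'-\varphi_i')$ are polar coordinates about two points at distance $\ell$ on the round sphere. This configuration is the same for every $i$. Write the frequency variable of $\psi$ as $\lambda\kappa$. The phase of the integral is then $-\lambda t+\lambda\Phi$, where
\[
\Phi(s,\kappa,\theta)=s-\rho+\kappa\,\bigl(s'(s,\theta)-\ell+\rho\bigr).
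\]
Its critical point is $(\rho,1,\varphi_i)$, with critical value zero. The only nonzero entries of the Hessian there are
\[
\Phi_{s\kappa}=\Phi_{\kappa s}=-1,\qquad \Phi_{\theta\theta}=\frac{\sin\rho\,\sin\ell}{\sin(\ell-\rho)}>0 .
\]
At the same point $\partial\theta'/\partial\theta=-\sin\rho/\sin(\ell-\rho)\ne0$. Stationary phase in $(s,\kappa,\theta)$ \cite[Theorem 7.7.5]{Hor} gives
\[
c(t)\equiv\int_1^\infty e^{-i\lambda t}\lambda^{-17/2}A(\lambda)\,d\lambda,\qquad A\sim A_0+A_1\lambda^{-1}+\cdots .
\]

Put $G=Sg$ and $H=S'h$. Then $A_0$ is a nonzero constant times $B(G,H)$. The coefficient $A_1$ is a sum over $i$ of a bilinear expression of total order at most two in the derivatives of $G$ at $\varphi_i$ and of $H$ at $\varphi_i'$. Its coefficients do not depend on $i$. Terms of total order one are absent, because the configuration is symmetric under reflection in the connection. The product $\partial G\,\partial H$ arises only when $\Phi_{\theta\theta}^{-1}\partial_\theta^2$ acts on $G(\theta)H(\theta')$. Its coefficient is a nonzero multiple of $\Phi_{\theta\theta}^{-1}\,\partial\theta'/\partial\theta$, and so is not zero. The remaining terms are multiples of $GH$, $(D^2G)H$ and $G\,D^2H$. If $c$ is smooth near zero, then $A_0=A_1=0$, which is \eqref{eq:two}.
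\end{proof}

\subsection{Proof of Proposition \ref{prop:double}}
Let $\epsilon=-1$ for the Dirichlet condition and $\epsilon=1$ for the Neumann condition. Call a real smooth function $g$ \emph{admissible} if it is supported in $I\cup(-I)$ and $g(-\theta)=\epsilon g(\theta)$. Define admissible $h$ in the same way, using $I'$. For admissible $g$, the restriction of $\phi_{v,g}$ to $\Sigma$ satisfies (a). Suppose that it never satisfies (b).

Let $g$ and $h$ be admissible and take $\rho=\ell+\delta/2$. By \eqref{eq:phi}, $\psi$ is singular at this time only on the outgoing rays with $\theta'\in I'\cup(-I')$. By assumption and by parity, $\phi_{v,g}$ has no wavefront set on these rays. So $c$ is smooth near zero, and \eqref{eq:two} holds. Since $D^2$ preserves admissibility, we obtain
\begin{equation}\label{eq:vanish}
B(Sg,S'h)=B(S\partial g,S'\partial h)=0\qquad\text{for all admissible }g,h .
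\end{equation}

Now let $g$ and $h$ be real and supported in $I$ and $I'$. Put $g^\epsilon(\theta)=g(\theta)+\epsilon g(-\theta)$. Then
\[
2\,\partial g=(\partial g)^\epsilon+\partial(g^\epsilon),
\]
and likewise for $h$. The two summands have opposite parity. The operators $S,S'$ preserve parity, and $B$ vanishes on pairs of opposite parity. So \eqref{eq:vanish} gives $B(S\partial g,S'\partial h)=0$. By \eqref{eq:kernel},
\begin{equation}\label{eq:mero}
\sum_{i=1}^m(\partial k_\alpha)(\varphi_i-\theta)\,(\partial k_{\alpha'})(\varphi_i'-\theta')=0
\end{equation}
on an open subset of $I\times I'$. The left side is meromorphic, so it vanishes identically.

Consider the coefficient of $(\theta-\varphi_1-\pi)^{-2}(\theta'-\varphi_1'-\pi)^{-2}$ in \eqref{eq:mero}. The $i$-th term contributes only if $\varphi_i\in\{\varphi_1,\varphi_1+2\pi\}$ and $\varphi_i'\in\{\varphi_1',\varphi_1'+2\pi\}$. Each of these sets has two elements, because both corners are bad. The term $i=1$ contributes a positive amount. For $i\ne1$ we have $\varphi_i\ne\varphi_1$ and $\varphi_i'\ne\varphi_1'$. Any other contribution therefore comes from the second cotangent in both factors, and it is positive too. This contradicts \eqref{eq:mero}. \qed

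\section{Propagation near a face of codimension three}\label{sec:lift}

Let $n\ge3$. Let $p$ lie in a face of codimension three, with a link $\Sigma$ as in Section \ref{sec:double}. Points of $\Sph^n$ in the local model are written
\[
(x',ry),\qquad x'\in\R^{n-2},\quad y\in\Sigma,\quad r=\sqrt{1-|x'|^2}.
\]
Fix $\eta>0$ such that the part $|x'-p|<\eta$ of the model describes $\Omega$. Consider unit speed great circles
\begin{equation}\label{eq:circle}
t\longmapsto\bigl(x'(t),\,r(t)e^{i\beta(t)}\bigr)\in\Sph^{n-1}\subset\R^{n-2}\times\CC,\qquad r>0,\quad\dot\beta>0 .
\end{equation}
We call such a circle \emph{admissible} if $|x'(t)-p|<\eta$ whenever $-\delta\le\beta(t)\le\ell+\delta$. This is an open condition. It can be met because $\ell+2\delta<\pi$, so that an arbitrarily small segment near $0\in\CC$ can subtend this angle.

Define $t_1,t_2$ by $\beta(t_1)=0$ and $\beta(t_2)=\ell$. Since $\beta(t+\pi)=\beta(t)+\pi$, we have $0<t_2-t_1<\pi$. The curves
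\begin{equation}\label{eq:rays}
\begin{aligned}
\gamma_\theta(t)&=\bigl(x'(t),\,r(t)\,y(-\beta(t),\theta)\bigr),&&-\delta<\beta(t)<0,\\
\gamma'_{\theta'}(t)&=\bigl(x'(t),\,r(t)\,y'(\beta(t)-\ell,\theta')\bigr),&&\ \ \ell<\beta(t)<\ell+\delta,
\end{aligned}
\end{equation}
are geodesics of $\Omega$. The first reaches the edge corresponding to $v$ at time $t_1$. The second leaves the edge corresponding to $v'$ at time $t_2$.

\begin{prop}\label{prop:lift}
Fix an admissible circle, and intervals $I,I'$ as in Proposition \ref{prop:double}. There is a wave on $\Omega$ that is carried by $\{\gamma_\theta:\theta\in I\}$ on the first time interval in \eqref{eq:rays}, and is singular along some $\gamma'_{\theta'}$, $\theta'\in I'$, on the second.
\end{prop}

\begin{proof}
\emph{Step 1: an exact solution in the model.} We use Dirac's description of the conformal wave equation on a null cone \cite{Dir}. Equip $\R^2\times\R^{n-2}$ with the quadratic form $Q(T,x')=|T|^2-|x'|^2$. Then $Q=r^2$ at $(\cos t,\sin t,x')$. The curve $(\cos t,\sin t,x'(t))$ is an ellipse centred at the origin. It spans a plane $\Pi$ on which $Q$ is positive definite, so $Q$ is negative definite on $\Pi^\perp$.

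Let $\Lambda$ be the $Q$-orthogonal projection onto $\Pi$, followed by the linear isometry $\Pi\to\CC$ that sends $(\cos t,\sin t,x'(t))$ to $r(t)e^{i\beta(t)}$. Then $\Lambda$ is a complex linear form that is null for the dual of $Q$. At the point $(\cos t,\sin t,x')$ we have
\begin{equation}\label{eq:Lambda}
|\Lambda|\ge r,\quad\text{with equality if and only if }x'=x'(t).
\end{equation}

Let $h_a(x'')=|x''|^aY(x''/|x''|)$ be a homogeneous harmonic function on the cone over $\Sigma$ that satisfies the boundary condition. Since $\Lambda$ is null, the locally defined function
\[
U=\Lambda^{-a-(n-1)/2}\,h_a(x'')
\]
is annihilated by $\sum\partial_{T_i}^2-\sum\partial_{x_j}^2$ on $\R^2\times\R^{n+1}$. It is homogeneous of degree $q=-(n-1)/2$. Write $E=x\cdot\partial_x$, so that $T\cdot\partial_T=q-E$ on such functions. In polar coordinates, on $|T|=|x|=1$, the operator becomes
\[
(q-E)^2+\partial_t^2-E^2-(n-1)E+\Delta=\partial_t^2+\Delta+(n-1)^2/4 .
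\]
So $U$ restricts to a solution of our wave equation.

Let $\phi=e^{-it\nu_\Sigma}f$ be given by Proposition \ref{prop:double}, where $\nu_\Sigma=a+\frac12$ on $Y$. It extends to a bounded holomorphic $\cD^2$-valued function on the lower half plane. Summing over the eigenfunctions of $\Sigma$ gives a solution
\begin{equation}\label{eq:u0}
u_0(t,x',y)=\Lambda^{-\frac{n-1}2}\Bigl(\frac r\Lambda\Bigr)^{\nu_\Sigma-\frac12}f
=r^{-\frac12}\Lambda^{-\frac{n-2}2}\,\phi(\zeta,y),\qquad
\zeta=\arg\Lambda-i\log\frac{|\Lambda|}r .
\end{equation}
It is defined, with finite energy, for $(t,x')$ near the curve $x'=x'(t)$ and all $y\in\Sigma$. We choose the branch for which $\zeta=\beta(t)$ on the curve. By \eqref{eq:Lambda}, $\operatorname{Im}\zeta<0$ off the curve. Hence $\sing u_0$ lies in
\[
N=\{x'=x'(t)\}\times\widehat\Sigma .
\]
Multiply $u_0$ by a cutoff in $(t,x')$ that equals one near the curve, and transplant it as in Section \ref{sec:domains}. This gives a wave $u$ on $\Omega$ with the same singularities for $-\delta\le\beta(t)\le\ell+\delta$.

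\emph{Step 2: the incoming rays.} A bounded holomorphic function on a half plane is smooth up to the boundary near any point where its boundary value is smooth. We apply this to $\phi$ multiplied by a cutoff in $y$. For $-\delta<\beta(t)<0$ it shows that $\sing u$ lies in the surface formed by the graphs of the $\gamma_\theta$, $\theta\in I$. Since $\partial_\theta\gamma_\theta\perp\dot\gamma_\theta$, the Lorentz metric restricts to $|\partial_\theta\gamma_\theta|^2d\theta^2$ on this surface. Its only null curves are therefore the graphs themselves. By H\"ormander's theorem, $u$ is carried by these rays.

\emph{Step 3: the outgoing ray.} The Lorentz metric restricts to $r^2(-d\beta^2+g_\Sigma)$ on the interior of $N$. So $N$ is timelike, and its conormals are not characteristic. Hence $\WF(u_0|_N)$ consists of restrictions of covectors in $\WF(u_0)$ \cite[Theorem 8.2.4]{Hor}. By \eqref{eq:u0}, $u_0|_N$ is $\phi(\beta(t),y)$ times a smooth nonvanishing factor. By Proposition \ref{prop:double}(b), its wavefront set contains the restriction of a covector of some $\gamma'_{\theta'}$, $\theta'\in I'$. This restriction is null on $N$. The normal space of $N$ is spacelike, so it has only one null extension. Thus $u$ is singular along $\gamma'_{\theta'}$.
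\end{proof}

\section{Periodicity and reflection groups}\label{sec:proof}

Let $\Sigma$ be a link of $\Omega$ if $n\ge3$, and let $\Sigma=\Omega$ if $n=2$. Suppose that $\Sigma$ has a bad corner and $\ell(\Sigma)<\pi$. When $n=2$ we put
\[
t_1=0,\qquad t_2=\ell,\qquad\gamma_\theta(t)=y(-t,\theta),\qquad\gamma'_{\theta'}(t)=y'(t-\ell,\theta').
\]
In every dimension we continue $\gamma_\theta$ backwards and $\gamma'_{\theta'}$ forwards as billiard trajectories in $\Omega$.

\begin{lemma}\label{lem:choice}
One can choose $\theta$, $\theta'$, the admissible circle if $n\ge3$, and $t_*\in(t_1+\pi,t_2+\pi)$ so that the following holds. The trajectory $\gamma_\theta$ is regular on $[t_*-2\pi,t_1)$, the trajectory $\gamma'_{\theta'}$ is regular on $(t_2,t_*]$, and
\[
\gamma_\theta(t_*-2\pi)\quad\text{and}\quad\gamma'_{\theta'}(t_*)\quad\text{are distinct points of }\Omega .
\]
These properties persist under small changes of $\theta$ and $\theta'$.
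\end{lemma}

\begin{proof}
A circle \eqref{eq:circle} is determined, up to a time translation, by its position and velocity where $\beta=0$. Together with $\theta$, these are local coordinates on the set of unit vectors arriving at the first edge. The same holds for $\beta=\ell$, $\theta'$ and the second edge. By Lemma \ref{lem:generic}(b) and Fubini's theorem, we can fix the circle and $\theta$ so that $\gamma_\theta$ is regular on $(t_1-\pi,t_1)$, and $\gamma'_{\theta'}$ is regular on $(t_2,t_2+\pi)$ for almost every $\theta'$. For $n=2$ this follows directly from Lemma \ref{lem:generic}(b).

Since $0<t_2-t_1<\pi$, every $t\in(t_1+\pi,t_2+\pi)$ satisfies $t>t_2$ and $t-2\pi\in(t_1-\pi,t_1)$. A regular trajectory is determined by any piece of it. So at most one $\theta'$ gives $\gamma'_{\theta'}(t)=\gamma_\theta(t-2\pi)$ on this whole interval. Take any other $\theta'$ from the set of full measure. Then take a time $t_*$ at which the two curves differ and neither is being reflected.
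\end{proof}

\begin{prop}\label{prop:noconnection}
Assume condition \textup{(iii)} of Theorem \ref{thm:main}. If $n\ge3$, every link $\Sigma$ with a bad corner has $\ell(\Sigma)\ge\pi$. If $n=2$ and $\Omega$ has a bad corner, then $\ell(\Omega)\ge\pi$.
\end{prop}

\begin{proof}
Suppose not, and make the choices of Lemma \ref{lem:choice}. Let $I$ and $I'$ be small intervals about $\theta$ and $\theta'$. We take them so small that the corresponding trajectories are regular, that Lemma \ref{lem:regular}(b) applies to the incoming family, and that the sets
\[
P=\{\gamma_\vartheta(t_*-2\pi):\vartheta\in I\},\qquad P'=\{\gamma'_{\vartheta}(t_*):\vartheta\in I'\}
\]
are disjoint. Let $u$ be the wave from Proposition \ref{prop:lift}, or from Proposition \ref{prop:double} if $n=2$. By Lemma \ref{lem:regular}(b), its singularities at time $t_*-2\pi$ lie in $P$. By Lemma \ref{lem:regular}(a), it is singular at some point of $P'$ at time $t_*$. This contradicts Lemma \ref{lem:periodic}.
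\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In a Coxeter chamber every eigenfunction extends by odd or even reflections to a spherical harmonic. So (i) implies (ii), and (ii) clearly implies (iii). Assume (iii). By Lemma \ref{lem:coxeter} it suffices to rule out a bad edge. Suppose that there is one, of angle $\alpha$.

Let $n=2$. By Proposition \ref{prop:noconnection} and Lemma \ref{lem:lune}, $C$ is $W_\alpha\times\R$ or $W_\alpha\times(0,\infty)$. Take the harmonic functions of degrees $\pi/\alpha$ and $2\pi/\alpha$ on $W_\alpha$, multiplied by the last coordinate if the boundary condition requires it. They give two degrees of $C$ that differ by $\pi/\alpha\notin\Z$. By the list of eigenfunctions in Section \ref{sec:double}, adding any positive even integer to either gives another degree. This contradicts (iii).

Let $n\ge3$. We first note that every regular trajectory $\gamma$ of length greater than $2\pi$ is $2\pi$-periodic. Indeed, near an interior point of $\gamma$ there is a finite energy local solution whose singular support is exactly the graph of $\gamma$ \cite[Theorem 26.1.5]{Hor}. Transplant it to $\Omega$, and apply Lemmas \ref{lem:regular}(a) and \ref{lem:periodic}.

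Write the local model of the bad edge as $\R^{n-1}\times W$, where $W$ is a sector of angle $\alpha$. Let $G$ be the unit sphere of the first factor. Suppose that we move along the edge to a face of codimension one in $G$. By Proposition \ref{prop:noconnection} and Lemma \ref{lem:lune}, the local model there is either $\R^{n-1}\times W$ or $H\times W$, with $H$ a half space of $\R^{n-1}$. In the first case we pass to an adjacent edge with the same sector $W$, and the same alternative holds on its boundary. The faces of the second kind thus bound a spherical polyhedron in $G$, possibly all of $G$.

By Lemma \ref{lem:generic}(a), this polyhedron contains a billiard trajectory $c(t)$, $0\le t\le3\pi$, that avoids the faces of codimension at least two in $G$. Let $e(t)$ be a unit speed billiard trajectory in the arc $W\cap\Sph^1$ that is never reflected at the same time as $c$. All local models along $c$ are products with $W$. So for small $\varepsilon>0$ the curve
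\[
\gamma(t)=\bigl(\sqrt{1-\varepsilon^2}\,c(t),\ \varepsilon\,e(t)\bigr)
\]
is a regular trajectory in $\Omega$. It is $2\pi$-periodic, while $e$ has least period $2\alpha$. Hence $\pi/\alpha\in\Z$, a contradiction.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Huygens' principle}
\begin{proof}[Proof of Theorem \ref{thm:huygens}]
If $d$ is odd and $C$ is a Coxeter chamber, extend the solution to $\R^d$ by reflections and use Huygens' principle there.

In every other case some $\nu_j$ lies outside $\Z+\frac12$. For if all $\nu_j$ lay in $\Z+\frac12$, Theorem \ref{thm:main} would show that $C$ is a chamber and that the $a_j$ are integers, and then $d$ would be odd. Fix such an eigenvalue $\mu=\nu_j$. Take Cauchy data $(0,g(r)Y_j)$, with $g\in C_c^\infty(0,\infty)$ nonnegative and nonzero. The Hankel transform gives
\[
u(t,r,y)=r^{1-d/2}\,Y_j(y)\int_0^\infty\sin(t\lambda)\,J_\mu(\lambda r)\,\tilde g(\lambda)\,d\lambda,\qquad
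\tilde g(\lambda)=\int_0^\infty J_\mu(\lambda s)\,g(s)\,s^{d/2}\,ds .
\]
For fixed $r>0$ we have $J_\mu(\lambda r)\tilde g(\lambda)=\lambda^{2\mu}F(\lambda)$, where $F$ is an even Schwartz function and $F(0)>0$. As $t\to\infty$ the first integral is therefore
\[
F(0)\,\Gamma(2\mu+1)\cos(\pi\mu)\,t^{-2\mu-1}+O(t^{-2\mu-3}),
\]
and $\cos\pi\mu\ne0$.
\end{proof}

\subsection{Diffraction by the vertex}
\begin{proof}[Proof of Theorem \ref{thm:vertex}]
Let $K(t,y,x)$ be the kernel of $e^{-it\nu}$. For a Coxeter chamber, $K(\pi,\cdot,\cdot)$ is supported where $y=-wx$ for some element $w$ of the group. For the two kinds of product, \eqref{eq:halfperiod} shows that it is supported in $\{x_3^2=y_3^2\}$. These vertices are non-diffractive.

Conversely, suppose that $K(\pi,\cdot,\cdot)$ is supported in a proper algebraic set $A$. By Lemmas \ref{lem:coxeter} and \ref{lem:lune}, it suffices to rule out that $\Omega$ has a bad corner and $\ell=\ell(\Omega)<\pi$.

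The kernel $K$ solves the wave equation in $(t,y)$ and in $(t,x)$, and its time frequencies have one sign. So over the interior each covector in $\WF(K)$ is a positive multiple of one of the form $(-1,\eta,-\xi)$, with $\xi$ and $\eta$ unit covectors. When this covector lies in $\WF(K)$ over $(t,y,x)$, we write
\[
(x,\xi)\xrightarrow{\ t\ }(y,\eta).
\]
This relation has four properties.
\begin{enumerate}
\item It is closed.
\item Either end can be moved along a regular trajectory, with the corresponding change of $t$. This is H\"ormander's theorem, applied in one of the variables after reflection, as in Lemma \ref{lem:regular}.
\item At $t=0$ it forces $x=y$, by finite propagation speed and the pseudolocality used in Lemma \ref{lem:periodic}.
\item It holds if and only if $(\eta,-\xi)\in\WF(K(t,\cdot,\cdot))$ over $(y,x)$. Indeed, only one of the two characteristic roots occurs. Factoring the wave operator shows that $K$ locally solves a first order hyperbolic equation in $(t,y)$, up to a smooth error.
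\end{enumerate}

Apply the wavefront set bound for integral operators \cite[Theorem 8.2.13]{Hor} to the wave in Proposition \ref{prop:double}, and shrink $I$ and $I'$. By (1), every incoming ray $\gamma_\theta$ near $v$ is related to every outgoing ray $\gamma'_{\theta'}$ near $v'$. Now take $(\theta,\theta')$ near the values in Lemma \ref{lem:choice}, and write $t_*=\pi+\tau$ with $0<\tau<\ell$. For $0<s<\pi-\ell$, property (2) gives
\begin{equation}\label{eq:relation}
(x,\xi)\xrightarrow{\ \pi\ }(y,\eta),\qquad x=\gamma_\theta(-s),\quad y=\gamma'_{\theta'}(\pi-s),
\end{equation}
whenever $x$ and $y$ are interior points. Here $\xi$ and $\eta$ are the velocities of the two trajectories.

The pairs $(y,x)$ in \eqref{eq:relation} fill a piece $H$ of the hypersurface $s(x)+\ell+s'(y)=\pi$, where $s$ and $s'$ are the unfolded distances to $v$ and $v'$. Its conormal is spanned by $(\eta,-\xi)$. By (4), $H\subset\supp K(\pi,\cdot,\cdot)\subset A$. Outside a set of dimension at most two, $A$ is a smooth hypersurface. So we can choose a point of $H$ near which $A=H$.

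A distribution supported in a smooth hypersurface is locally a finite sum of transversal derivatives of layers on it. Its wavefront set therefore contains both conormal directions at each point of its support. At the chosen point, (4) now gives
\[
(x,-\xi)\xrightarrow{\ \pi\ }(y,-\eta).
\]
Move the left end forwards for time $\pi-\tau-s$, and the right end backwards for time $\tau+s$. They travel along the regular trajectories of Lemma \ref{lem:choice} and arrive at $\gamma_\theta(t_*-2\pi)$ and $\gamma'_{\theta'}(t_*)$. These distinct points are then related at time zero, which contradicts (3).
\end{proof}

\subsection{Two spectral consequences}

\begin{cor}
Suppose that a spherical polyhedron in $\Sph^n$ has the same Dirichlet spectrum, or the same Neumann spectrum, as the spherical chamber of a finite reflection group. Then it is the chamber of a reflection group whose basic invariants have the same degrees. For $n=2$ the two polyhedra are congruent.
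\end{cor}

\begin{proof}
The polyhedron is a chamber by Theorem \ref{thm:main}. If the basic invariants have degrees $d_1,\dots,d_{n+1}$, then by \cite{BB}
\[
\sum_jq^{a_j}=q^{a_1}(1-q^2)\prod_{i}(1-q^{d_i})^{-1},
\]
where $a_1$ is the least degree of the cone. This series determines the $d_i$. For $n=2$ the possible lists are $(1,1,1)$, $(1,1,2)$, $(1,2,m)$, $(2,2,m)$, $(2,3,4)$, $(2,4,6)$ and $(2,6,10)$, with $m\ge2$. Each belongs to just one group up to conjugacy.
\end{proof}

Harshman et al.\ \cite{Har} used reflection groups to solve the quantum problem of $d$ impenetrable particles on a line, in a harmonic trap of unit frequency, for special masses. The next corollary shows that no other masses give a periodic evolution of period $2\pi$, up to a phase.

\begin{cor}
Let $d\ge3$ such particles have masses $m_1,\dots,m_d$, in this order. All differences of their energy levels are integers if and only if each angle
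\[
\alpha_i=\arccos\sqrt{\frac{m_im_{i+2}}{(m_i+m_{i+1})(m_{i+1}+m_{i+2})}},\qquad 1\le i\le d-2,
\]
has the form $\pi/k_i$ with $k_i\in\Z$.
\end{cor}

\begin{proof}
In mass weighted coordinates the Hamiltonian is the isotropic oscillator in a polyhedral cone, with the Dirichlet condition. The dihedral angles of the cone are the $\alpha_i$ and right angles. The energy levels are $a_j+2k+d/2$, $k\ge0$. Apply Theorem \ref{thm:main} and Lemma \ref{lem:coxeter}.
\end{proof}

\end{document}
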